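\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{rig}{Rigidity Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{main}{Main Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\tl}{\tilde}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{mod}

\begin{document}
\title[Rigidity]{Rigidity of quadratic polynomials with a priori bounds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a new proof of Lyubich's Rigidity Theorem \cite{L2}. We take for granted the basic language of the subject: external rays, wakes and limbs of the Mandelbrot set $M$, quadratic-like maps, straightening, and the Yoccoz puzzle. The results we borrow are stated explicitly. None of the estimates of \cite{L1,L2} is among them.

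Let $f=P_c:z\mapsto z^2+c$, $c\in M$, have only repelling cycles, and let $R^nf$, $n\ge0$, be its successive renormalizations. A limb is \emph{secondary} if it grows from a hyperbolic component attached to the main cardioid. It is \emph{truncated} by deleting an open neighborhood of its root. The map $f$ satisfies the \emph{secondary limbs condition} if the hybrid classes of all the $R^nf$ lie in a finite union of truncated secondary limbs. This is so, for instance, when $f$ is
\begin{itemize}
\item at most finitely renormalizable;
\item infinitely renormalizable of bounded type;
\item real.
\end{itemize}
The map has \emph{a priori bounds} if every $R^nf$ has a fundamental annulus of modulus at least some fixed $\mu>0$. Two maps are \emph{combinatorially equivalent} if their rational rays land together in the same pattern. For infinitely renormalizable maps this means that they lie in the same little copies of $M$.

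\begin{rig}
Let $P_c$ and $P_{\tl c}$ be combinatorially equivalent. If both satisfy the secondary limbs condition and have a priori bounds, then $c=\tl c$.
\end{rig}

\begin{cor}
If every map in a combinatorial class satisfies these two conditions, then the class is a single point.
\end{cor}

In this form the theorem turns a priori bounds into local connectivity of $M$; see \cite{KL2,DL}.

The proof in \cite{L2} passes through the principal nest of each renormalization, using the linear growth of moduli from \cite{L1}. The resulting quasi-conformal (qc) maps are glued, in the correct homotopy class relative to the postcritical set, and the pull-back argument is applied. Cheraghi \cite{C} simplified the passage through the nest by means of \cite{AKLS}, which rests on the bounds of Kahn and Lyubich \cite{KL1}. He kept the gluing and the pull-back argument. The recent paper \cite{KKL} also relies on the argument of \cite{L2}.

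We use no principal or favorite nest, no growth of moduli, and no gluing between levels. We work with the conjugacy $h$ that is the identity in B\"ottcher coordinates, and we never modify it. Let $d_n$ be the hyperbolic distance, near the $n$-th little Julia set, between $h$ and the analogous conjugacy of the straightened $n$-th renormalizations. The heart of the proof is the inequality
\[
d_{n+1}\le\kappa d_n+C,\qquad \kappa<1 .
\]
The factor $\kappa$ comes from the Schwarz Lemma. The constant $C$ concerns a single renormalization, and Yoccoz's original argument suffices to bound it. Once the $d_n$ are bounded, a length--area estimate shows that $h$ is qc.

The paper is organized as follows. In \S2 we find definite space around the little Julia sets (Theorem I). In \S3 we reduce the Rigidity Theorem to the statement that $h$ respects standard neighborhoods of these sets (Theorem II). In \S4 we prove the Main Lemma, which supplies the constant $C$, and deduce Theorem II. The Appendix collects what we need about qc maps.

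Let us say where the ingredients come from. The tiles of \S2.2 and the plan of Theorem I are Lyubich's \cite{L1,L2}. So is the observation that two conjugacies near a Julia set stay a finite hyperbolic distance apart. The count of children in \S2.3 is the Branner--Hubbard--Yoccoz argument \cite{BH,H,M1}, applied to a periodic tableau. It needs degree two, whereas \cite{C} covers all unicritical polynomials. The transfer to the parameter plane is Shishikura's \cite{R}. Stronger forms of the resulting moduli bounds are in \cite{L1,L3}. Proving quasi-conformality from a sparse set of good scales goes back to Heinonen and Koskela \cite{HK}; see \cite{PR,Sm,KSS} for uses in dynamics, and \cite{N} for a version with uncentered sets. We have not found the contraction of $d_n$, or its use in place of the gluing, in the literature.

\medskip\noindent{\bf Notations and terminology.}
The B\"ottcher coordinate of $P_\la$ is $B_\la$, and $G_\la$ (or simply $G$) is the potential, $G_\la=\log|B_\la|$. The area of $X$ is $|X|$. A quantity is \emph{bounded} or \emph{definite} if it has an upper or a positive lower bound depending only on the truncated limbs and on $\mu$. Such bounds are denoted by $C$, $K$, $\eps$, and may change from line to line. A tilde marks objects belonging to the second map. An infinitely renormalizable map is called \emph{satellite} or \emph{primitive} according to the type of its first renormalization. Its Julia set is nowhere dense and equals the filled Julia set.

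\section{Space between little Julia sets}

In \S\S2.1--2.3, $g=P_a$ is infinitely renormalizable and $a$ lies in a fixed truncated secondary limb $L$. We write $x_j=g^j(0)$. The period and the Julia set of $Rg$ are $p$ and $J'\ni0$.

\subsection{The puzzle}
The facts recalled here can be found in \cite{H,M1}. The $q$ rays landing at the fixed point $\alpha$ cut the plane into open sectors $S\ni0$ and $S_i\ni x_i$, $0<i<q$. Deleting the closures of the sectors $-S_i$ from $S$ leaves a strip $S'$. The map $g^q:S'\to S$ has degree two, and the maps $g^{q-i}:\pm S_i\to S$ are conformal.

The pieces of depth $0$ are the parts of $S$ and the $S_i$ where $G<1$. The pieces of depth $k$ are their pull-backs under $g^k$. Pieces are open Jordan disks. If two of them meet, the deeper one lies in the other. Let $Y^k$ be the \emph{critical} piece of depth $k$, the one containing $0$. Then
\begin{equation}\label{per}
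J'=\bigcap_k\ov{Y^k},\qquad p=\min\{s>0:\ x_s\in Y^k\text{ for all }k\}.
\end{equation}
The univalent pull-backs of $Y^0$ under $g^{q-i}:\pm S_i\to S$ will be called \emph{side pieces}.

The map $g$ is satellite if all the $x_{jq}$ lie in $S'$, and then $p=q$. Otherwise there is a first $N$ for which $x_{Nq}$ lies in the side piece of some $-S_i$. Pulling this piece back along the critical orbit, we get a piece $Y^m$ with $m>q$ such that $g^m:Y^m\to Y^0$ has degree two.

\subsection{Initial tiling}
Let $\W$ be the part of the open wake of $L$ where $G_\la(0)<2^{-q-1}$. For $\la\in\W$ the following picture holds \cite{M2}. The sectors above persist, and $P_\la^q$ has a repelling fixed point $\gamma\in S'$ at which at least two rays land. The rays at $\pm\alpha$ and $\pm\gamma$ move holomorphically. The rays at $\gamma$ cut off from $S$ a region $D$ adjacent to $\alpha$, and $P^q_\la(0)\notin\ov D$. The branch $\sigma$ of $P_\la^{-q}$ fixing $\alpha$ maps $D$ univalently onto a region $D_1\subset D$, cut off from $S$ by two rays at $-\gamma$, and $0\notin\ov{D_1}$.

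Put $D_k=\sigma^k(D)$ and define the \emph{tiles}
\[
T_0=\{G<1/2\}\cap S\sm\ov{D_1},\qquad
T_k=\{G<2^{-kq-1}\}\cap D_k\sm\ov{D_{k+1}}\quad(k\ge1).
\]
They are disjoint open Jordan disks, and $T_k=\sigma^{k-1}(T_1)$ for $k\ge1$.

\begin{lem}\label{tiles}
Let $\CC$ be compact, $L\subset\CC\subset\W$. There are $\nu>0$ and $K$, depending only on $\CC$, with the following properties.
\begin{enumerate}
\item[(i)] $\md(Y^0\sm\ov{T_k})\ge\nu$ for all $k$ and all $\la\in\CC$.
\item[(ii)] There is a holomorphic motion $H_\la$ of $\C$ over $\W$, based at $a$, which preserves the B\"ottcher coordinate of the escaping points of $\ov S\sm\bigcup T_k$. It respects $Y^0$ and each tile, and is $K$-qc for $\la\in\CC$.
\item[(iii)] If $g$ is primitive, every point of $Y^0$ whose orbit enters $Y^m$ lies in a tile. The same holds for each $\la\in\W$ with the same puzzle as $a$ down to depth $m$.
\end{enumerate}
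\end{lem}

\begin{proof}
(i) The annuli $Y^0\sm\ov{T_0}$ and $(D\cap Y^0)\sm\ov{T_1}$ are non-degenerate and vary continuously with $\la$. Moreover $\sigma$ maps $D\cap Y^0$ univalently into itself.

(ii) Outside $D_2$, each point in question has potential at least $2^{-q-1}>G_\la(0)$, or lies on a ray landing at $\alpha$, $-\gamma$ or $\sigma(-\gamma)$. So these points move holomorphically. The others are their images under powers of $\sigma$. Now apply (Q4) from the Appendix.

(iii) The $g^q$-orbit of a point of $\partial D_k$ stays in $\ov{S'}$, whereas $g^{Nq}(Y^m)$ misses $\ov{S'}$. At times not divisible by $q$, the $g$-orbit of such a point is outside $S$. Hence this orbit misses $Y^m$. In particular $Y^m\cap D_1=\emptyset$, so a point of $D_k$ needs at least $kq$ steps to reach $Y^m$.

Suppose that the orbit of $z\in Y^0$ enters $Y^m$. Take the largest $k$ with $z\in D_k$, or $k=0$ if $z\notin D_1$. Then $z\notin\ov{D_{k+1}}$ and $G(z)<2^{-kq-m}$, so $z\in T_k$. This argument uses only the puzzle down to depth $m$.
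\end{proof}

\subsection{Counting children}
Let $g$ be primitive, and let $r(j)$ be the first return time of $0$ to $Y^j$. By \eqref{per}, $r(j)$ is non-decreasing and eventually equals $p$. Every critical pull-back of $Y^j$ under a positive iterate lies in $Y^{j+r(j)}$. On the latter piece, the first return map to $Y^j$ is $g^{r(j)}$, and it has degree two.

Put $\ell=r(m)$ and $A^j=Y^j\sm\ov{Y^{j+\ell}}$ for $j\ge m$. We have $\ell\ge m$, because $g^m|Y^m$ has degree two. By Lemma \ref{tiles}(iii), the connected set $g^m(Y^{m+\ell})$ lies in one tile. Hence $\md A^m\ge\nu/2$.

For $j\ge m$ and $s>0$, call $j+s$ a \emph{child} of $j$ if $g^s:Y^{j+s}\to Y^j$ has degree two and $x_s\in Y^{j+\ell}$. In this case $g^s:A^{j+s}\to A^j$ is an unbranched double covering. A child has only one parent. By \emph{descendants} we mean $m$, its children, their children, and so on. A descendant $j$ of generation $i$ gets the \emph{weight} $w(j)=2^{-i}$, so that
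\[
\md A^j\ge\nu\,w(j)/2 .
\]
For a descendant $j$ we have $x_{j-m}\in Y^{m+\ell}$, and points of $Y^{m+\ell}$ need $\ell$ steps to return to $Y^m$. So distinct descendants differ by at least $\ell$, and their annuli are disjoint.

Call $j$ \emph{clean} if the critical orbit misses $Y^j\sm Y^{j+\ell}$. The children of a clean index are clean.

\begin{lem}\label{children}
\begin{enumerate}
\item[(i)] Every $j\ge m$ has a child, and no child of $j$ exceeds $j+p$.
\item[(ii)] An only child is clean.
\item[(iii)] A clean $j$ with $r(j)<p$ has at least two children.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $t>0$ be the first time with $x_t\in Y^{j+\ell}$, and pull $Y^j$ back along $0,\dots,x_t$. The critical pull-backs of $Y^j$ lie in $Y^{j+\ell}$, so only the last one is critical. Thus $j+t$ is a child. If $s>p$, then $g^p(Y^{j+s})\ni x_p$ is critical, and $g^s|Y^{j+s}$ has degree at least four.

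Parts (ii) and (iii) come from one claim.

\emph{Let $j+s$ be a child of $j$, and let $\ell\le r\le r(j)$. If $x_i\in Y^{j+s}$ and $x_{i+s}\notin Y^{j+r}$ for some $i\ge0$, then $j$ has another child.}

Take the least such $i$, and then the least $t>i+s$ with $x_t\in Y^{j+r}$. Let $X_u\ni x_u$, $0\le u\le t$, be the pull-backs of $X_t=Y^j$. For $i+s\le u<t$ the piece $X_u$ is not critical, since otherwise $x_u\in Y^{j+r}$. In particular $X_{i+s}$ neither contains $Y^{j+r}$ nor lies in it, so $X_{i+s}\subset Y^j\sm Y^{j+r}$. Hence $X_i\subset Y^{j+s}$, and $X_u$ is not critical for $i<u<i+s$. Finally, suppose $0\in X_u$ with $0<u\le i$. Then $x_{i-u}\in X_i$ and $x_{i-u+s}\in X_{i+s}$, against the minimality of $i$. So $j+t$ is a child, and $t>s$.

(ii) If the child $j+s$ is not clean, the claim applies with $r=\ell$.

(iii) Put $s=r(j)$. As $j$ is clean, $j+s$ is a child. If all the $x_{is}$ lay in $Y^{j+s}$, they would lie by induction in every $Y^{j+ns}$, contrary to \eqref{per}. So the claim applies with $r=s$.
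\end{proof}

\begin{prop}\label{mod}
There is a descendant $k$ with $r(k)=p$ such that $k+p$ and $k+2p$ are descendants. The descendants in $[k,k+p)$ and in $[k+p,k+2p)$ have total weight at least $1/2$ and $1/4$ respectively. In particular,
\[
\md(Y^k\sm\ov{Y^{k+p}})\ge\nu/4,\qquad\text{and $x_j\in Y^k$ only if $p\mid j$.}
\]
\end{prop}

\begin{proof}
Let $k_0\ge m$ be the least index with $r(k_0)=p$. The only child of $j\ge k_0$ is $j+p$. By Lemma \ref{children}(i), every line of descent meets the window $[k_0,k_0+p)$ exactly once.

For a descendant $j<k_0+p$, let $w(j)e(j)$ be the total weight of the members of the window that descend from $j$ or equal $j$. Then $e(j)=1$ in the window. For $j<k_0$, $e(j)$ is half the sum of $e$ over the children of $j$. We claim that $e(j)\ge1$ for clean $j$, and $e(j)\ge1/2$ for all $j$. This follows by downward induction: a clean $j<k_0$ has two clean children, and any $j$ has two children or a clean child. Thus $e(m)\ge1/2$.

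Let $k$ be the least descendant in the window. The assertions on weights follow, and the Gr\"otzsch inequality gives the bound on the modulus. The last assertion holds because each $x_{ip}$ lies in $Y^{k+p}$, where the first return time to $Y^k$ is $p$.
\end{proof}

\subsection{Standard neighborhoods and unbranching}
Let $f$ be an infinitely renormalizable polynomial with the secondary limbs condition and a priori bounds. Let $p_n$, $J^n\ni0$ and $a_n\in M$ be the period, the Julia set and the hybrid class of $R^nf$. We use the Straightening Theorem \cite{DH} in its quantitative form \cite{McM2}. It gives $K$-qc maps $\psi_n:\C\to\C$, with $K$ bounded and $\psi_0=\mathrm{id}$, such that $\psi_n\circ f^{p_n}=P_{a_n}\circ\psi_n$ on $U^n(1)$. Here
\[
U^n(t)=\psi_n^{-1}\{G_{a_n}<t\},\qquad 0<t\le2,
\]
are the \emph{standard neighborhoods} of $J^n$.

For $\la\in M$, the set $\{G_\la<t\}$ is uniformly bounded and contains a disk about $0$ of radius depending only on $t$. It shrinks to the filled Julia set as $t\to0$, uniformly in $\la$, by the Koebe Theorem. So (Q1) gives
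\begin{equation}\label{shape}
\diam U^n(2)\le C\diam J^n,\qquad
U^n(t)\supset\{|z|<\eps(t)\diam J^n\},
\end{equation}
and $U^n(t)$ lies within $\delta(t)\diam J^n$ of $J^n$, where $\delta(t)\to0$ as $t\to0$.

Call a level $n\ge1$ \emph{good} unless $P_{a_{n-1}}$ is satellite and $P_{a_n}$ is primitive. Of two consecutive levels, at least one is good.

\begin{thmI}
There is a definite $t_0\in(0,1)$ such that, on every good level, $f^j(0)\in U^n(t_0)$ only if $p_n\mid j$.
\end{thmI}

\begin{proof}
First consider one map $g$ as in \S2.1, and let $p\nmid j$. Let $J''\ni0$ be the Julia set of $R^2g$.

(a) If $g$ is primitive, then $\dist(x_j,J')\ge\eps\diam J'$ by Proposition \ref{mod}.

(b) If $g$ is satellite, then $x_j\notin S$. The point $\gamma$ is the dividing fixed point of $Rg$, so $J''$ lies between the rays at $\gamma$ and $-\gamma$. Thus $J''\subset\ov{T_0}$, and $\dist(x_j,J'')\ge\eps$ by compactness of $L$.

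(c) If $Rg$ is satellite as well, then the other second level Julia sets in $J'$ are attached to $\gamma$ outside $D$. So all the $x_{iq}$ lie in $\ov{T_0}$, and $x_j$ lies in the univalent pull-back of $\ov{T_0}$ to some $S_i$. This is a compact subset of $S_i$ that varies continuously over $L$, while $J'\subset\ov S$. Hence $\dist(x_j,J')\ge\eps$.

Now let $n$ be good and $p_n\nmid j$. Let $i<n$ be the largest level with $p_i\mid j$. Apply to $g=P_{a_i}$ statement (a) or (b) if $i\le n-2$, and (a) or (c) if $i=n-1$. Transfer the result by $\psi_i^{-1}$, using (Q1). We get
\[
\dist(f^j(0),J^{i'})\ge\eps\diam J^{i'}\qquad\text{for some } i'\le n .
\]
Since $J^n\subset J^{i'}$, the same bound holds for $J^n$. Choose $t_0$ with $\delta(t_0)<\eps$.
\end{proof}

Thus $f$ has \emph{unbranched a priori bounds}: infinitely many renormalizations have definite modulus and a range that meets the postcritical set only in the little Julia set. Such a polynomial has a locally connected Julia set (Jiang \cite{J}). It also carries no invariant line field on its Julia set (McMullen \cite[Chapter 10]{McM1}).

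\section{Rigidity: beginning of the proof}

\subsection{Reductions}
Let $f=P_c$ and $\tl f=P_{\tl c}$ be as in the Rigidity Theorem. By Yoccoz's theorem \cite{H}, an at most finitely renormalizable quadratic polynomial with all cycles repelling is alone in its combinatorial class. So we may assume that $f$ and $\tl f$ are infinitely renormalizable. They have the same good levels, and we use the same constants for both.

Suppose two combinatorially equivalent quadratic polynomials have only repelling cycles and locally connected Julia sets. Then their B\"ottcher conjugacy extends to a homeomorphism of the plane \cite{D,Ki}. Hence $B_{\tl c}^{-1}\circ B_c$ extends to a topological conjugacy $h:\C\to\C$, conformal outside $J=J(f)$.

It is enough to show that $h$ is qc. Its Beltrami coefficient is then invariant and supported on $J$, so it vanishes by McMullen's theorem. Thus $h$ is affine, and $c=\tl c$. All that we need to know about $h$ is the following theorem, proved in \S4.

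\begin{thmII}
There is a bounded $C_0\ge1$ such that for all $n$ and all $t\le1/C_0$,
\[
h(U^n(t))\subset\tl U^n(C_0t),\qquad h^{-1}(\tl U^n(t))\subset U^n(C_0t).
\]
\end{thmII}

\subsection{Covering the Julia set}
Fix a good level $n$, and put $V=U^n(t_0)$ and $W=U^n(t_0/2C_0)$. Then
\begin{equation}\label{pair}
\md(V\sm\ov W)\ge\eps,\qquad W\supset\{|z|<\eps\diam W\},
\end{equation}
and $V\sm W$ misses the critical orbit. By Theorem II and \eqref{shape}, the pair $(\tl V,h(W))$ has the same three properties.

If the orbit of $z$ first enters $W$ at time $k\ge0$, consider the component of $f^{-k}(W)$ containing $z$. Let $\mathcal A$ be the family of all such components. They may overlap.

\begin{lem}\label{packing}
For every open set $O$,
\[
\sum_{A\in\mathcal A,\,A\subset O}(\diam A)^2\le C|O|,\qquad
\sum_{A\in\mathcal A,\,A\subset O}(\diam h(A))^2\le C|h(O)| .
\]
Moreover, $\sup_{\mathcal A}\diam A\to0$ as $n\to\infty$ through good levels.
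\end{lem}

\begin{proof}
By Theorem I, any critical pull-back of $W$ is a smaller standard neighborhood of $J^n$, so it lies in $W$. Hence the pull-back along a first entry is univalent: $A=\varphi(W)$ for a branch $\varphi$ of $f^{-k}$. This branch extends univalently to $V$, since $V\sm W$ contains no critical values of $f^k$.

Let $B=\{|z|<\eta\diam W\}\subset W$, with a small definite $\eta$. We claim that the sets $\varphi(B)$ are pairwise disjoint. This is clear for distinct branches of the same order. Suppose $\varphi(B)$ meets $\varphi'(B)$, and the orders satisfy $k<k'$. Then $u=f^k\circ\varphi'$ is a branch of $f^{-(k'-k)}$ on $V$. It is univalent, it omits $0$, and $u(B)$ meets $B$. By the Koebe Theorem and \eqref{pair},
\[
\sup_W|u|\le C\inf_W|u|\le C\eta\diam W .
\]
So $u(W)\subset W$ if $\eta$ is small. Then every point of $\varphi'(W)$ enters $W$ at time $k<k'$, contrary to the definition of $\mathcal A$.

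The Koebe Theorem also gives $(\diam A)^2\le C|\varphi(B)|$, and the first inequality follows. The sets $h(A)$ are the first entry pull-backs of $h(W)$ under $\tl f$, and they are univalent. So the same argument, applied to $(\tl V,h(W))$, gives the second inequality.

Finally, $A$ contains a disk of radius $\eps\diam A$ centered at $\varphi(0)\in J$. By \eqref{shape} the sets $f^{p_n}(W)$ are uniformly bounded, so $G_c\le C2^{-p_n}$ on $A$. As $J$ is compact and nowhere dense, these radii tend to $0$ uniformly.
\end{proof}

\begin{lem}\label{rest}
Let $Z$ be the set of points of $J$ that never enter $W$. Then $Z$ has covers by sets $X$ for which $\sum\diam X\cdot\diam h(X)$ is arbitrarily small.
\end{lem}

\begin{proof}
The set $Z$ is compact and forward invariant. It misses the postcritical set, every point of which lands in $J^n$. Cover $Z$ by finitely many round disks $Q_i$ centered on $Z$, whose closures miss the postcritical set. For each $k$, their pull-backs under $f^k$ cover $Z$.

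Each $Q_i$ contains a small disk $B_i$ on which $\sup G<2\inf G$. The pull-backs of $B_i$ of all orders are disjoint and lie in a bounded region. By the Koebe Theorem, the sum of $(\diam X)^2$ over the pull-backs $X$ of $Q_i$ of all orders converges. The same is true of $(\diam h(X))^2$, by the same argument for $h(Q_i)$ and $h(B_i)$. So the contribution of order $k$ tends to $0$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Length and area}
Let $Q=[x,x']\times[y,y']$ be a square, and let $I_s$ be its horizontal segment at height $s$. The Julia set is covered by $\mathcal A$ together with a cover of $Z$ from Lemma \ref{rest}. Projecting $h(I_s)$ onto the line through its endpoints, we get
\[
|h(x'+is)-h(x+is)|\le\int_{I_s\sm J}|h'|+\sum_{X\cap I_s\ne\emptyset}\diam h(X),
\]
where $X$ runs over both families. A set $X$ meets $I_s$ only for $s$ in an interval of length $\diam X$. Integrate in $s$, and let the contribution of the cover of $Z$ tend to $0$. The Cauchy--Schwarz inequality and Lemma \ref{packing} give
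\[
\int_y^{y'}|h(x'+is)-h(x+is)|\,ds\le\sqrt{|Q|\,|h(Q)|}+C\sqrt{|O|\,|h(O)|},
\]
for any open $O$ containing all the $A\in\mathcal A$ that meet $Q$. As $n\to\infty$, we may let $O$ shrink to $Q$. Therefore
\begin{equation}\label{la}
\int_y^{y'}|h(x'+is)-h(x+is)|\,ds\le C\sqrt{|Q|\,|h(Q)|},
\end{equation}
and likewise for vertical segments. By Lemma \ref{sob} in the Appendix, $h$ is qc. This proves the Rigidity Theorem, given Theorem II.

\section{Through the levels}

\subsection{Statement for one renormalization}
Let $g=P_a$ and $\tl g=P_{\tl a}$ be combinatorially equivalent and infinitely renormalizable, with $a,\tl a$ in a truncated secondary limb $L$. Assume that their B\"ottcher conjugacy extends to a homeomorphism $h_g$ of the plane. It matches the two puzzles, so $h_g(J')=\tl J'$.

\begin{main}
There is a $K$-qc homeomorphism $\phi:\hat\C\sm J'\to\hat\C\sm\tl J'$ such that $\phi(z)$ and $h_g(z)$ are at most $C$ apart in the hyperbolic metric of $\hat\C\sm\tl J'$, for every $z\notin J'$. The constants $K$ and $C$ depend only on $L$.
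\end{main}

By continuity, it is enough to check the distance bound at escaping points.

\subsection{The satellite case}
The map $H=H_{\tl a}:Y^0\to\tl Y^0$ of Lemma \ref{tiles} is $K$-qc. It agrees with $h_g$ on $\partial Y^0$ and at the escaping points outside the tiles. Both maps send each tile $T_k$ onto $\tl T_k$. By Lemma \ref{tiles}(i), they are a bounded distance apart in the hyperbolic metric of $\tl Y^0$.

Consider the side pieces, together with their pull-backs under the iterates of $g^q:S'\to S$. These sets are pairwise disjoint and cover $J(g)\sm J'$. They miss $J'$ and, by \eqref{per}, accumulate only on $J'$. Each of them is mapped univalently onto $Y^0$. Define $\phi$ as the pull-back of $H$ on each of these sets, and as $h_g$ elsewhere. Then $\phi$ is $K$-qc by (Q3), and the distance bound follows from the Schwarz Lemma.

\subsection{The parapuzzle}
Now let $g$ be primitive. We recall the structure of the Yoccoz parapuzzle \cite{H,R}. For $j\ge m$ there are nested Jordan disks $\Delta^j$, containing $a$ and $\tl a$, with the following properties.
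\begin{itemize}
\item The curve $\partial\Delta^j$ consists of arcs of parameter equipotentials and of parameter rays landing at Misiurewicz points. It corresponds homeomorphically to $\partial g(Y^j)$, a parameter $\la$ being matched with the point of B\"ottcher coordinate $B_\la(\la)$.
\item Over $\Delta^j$, the complement of the union of the pieces of depth $j$ moves holomorphically, preserving the B\"ottcher coordinate. The critical value $\la$ stays in the continuation of $g(Y^j)$.
\end{itemize}

We need the $\Delta^j$, $j>m$, to lie in a compact set $\CC\subset\W$ depending only on $L$. Let $\mathcal H$ be the hyperbolic component at the base of the secondary limb. The limb consists of $\ov{\mathcal H}$ and of sublimbs attached at rational internal angles. By the Yoccoz inequality, their diameters tend to $0$ as the denominators grow \cite{H}. So $L$ meets only sublimbs whose angles lie in a compact subinterval of $(0,1)$. The wakes of these sublimbs, cut off by $G_\la(0)\le2^{-q-2}$, lie together with $L$ in a compact set $\CC\subset\W$.

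The point $a$ belongs to one of these wakes. The root of that wake is a satellite parabolic parameter of the copy containing $\mathcal H$. It is not in $\ov{\Delta^j}$, since over $\Delta^j$ the point $P_\la^{Nq}(0)$ lies outside $\ov{S'}$ and the vertices of $\Delta^j$ are Misiurewicz. A parameter ray that enters $\Delta^j$ cannot leave it, so the two rays landing at the root miss $\Delta^j$. Hence $\Delta^j$ lies in that wake, and $\ov{\Delta^j}\subset\CC$ for $j>m$.

Use this $\CC$ in Lemma \ref{tiles}, and take $k$ from Proposition \ref{mod}.

\begin{lem}\label{par}
The hyperbolic distance from $a$ to $\tl a$ in $\Delta^{k+p}$ is bounded.
\end{lem}

\begin{proof}
For a descendant $j>m$, the map
\[
\Xi(\la)=H_\la^{-1}\bigl(P_\la^j(0)\bigr)
\]
is $K$-quasiregular on $\Delta^j$, by (Q5). On $\partial\Delta^j$ it is the correspondence $\partial\Delta^j\to\partial g(Y^j)$ followed by $g^{j-1}$. The map $g^{j-1}:g(Y^j)\to Y^0$ has degree $1/w(j)$. So $\Xi:\Delta^j\to Y^0$ is proper of degree $1/w(j)$.

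For $\la\in\Delta^{j+\ell}$, the point $P_\la^j(0)$ is sent into the critical piece of depth $m$ by $P_\la^{\ell-m}$. By Lemma \ref{tiles}(iii) it lies in a tile. Hence the connected set $\Xi(\Delta^{j+\ell})$ lies in a single tile, and (Q6) gives
\[
\md(\Delta^j\sm\ov{\Delta^{j+\ell}})\ge\nu\,w(j)/K .
\]
These annuli are disjoint. Adding over the descendants in $[k+p,k+2p)$, we obtain
\[
\md(\Delta^{k+p}\sm\ov{\Delta^{k+2p}})\ge\nu/4K .
\]
Both $a$ and $\tl a$ lie in $\Delta^{k+2p}$.
\end{proof}

\subsection{The primitive case}
Put $Y=Y^k$ and $Y'=Y^{k+p}$. Let $E_0$ be the complement of the union of the pieces of depth $k+p$, and let
\[
E_{i+1}=g^{-1}(E_i\sm g(Y')).
\]
These sets increase. Their union $E$ contains every escaping point whose orbit avoids $Y'$.

The set $E_0$ moves holomorphically over $\Delta^{k+p}$, and the critical value stays inside the moving curve $\partial g(Y')\subset E_0$. So the motion lifts successively to all the $E_i$, still preserving the B\"ottcher coordinate. By (Q4) and Lemma \ref{par}, there is a $K$-qc map $\Phi:\C\to\C$ equal to $h_g$ on $E$.

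Every escaping point outside $E\cup Y'$ lies in a \emph{cell}, by which we mean the pull-back $X$ of $Y'$ along the first entry of a point into $Y'$. Since $\partial X\subset E$, we have $\Phi(X)=h_g(X)$. Let $X^+\supset X$ be the corresponding pull-back of $Y$. All critical pull-backs of $Y$ lie in $Y'$, because $r(k)=p$. Hence $X^+$ is a non-critical piece and is mapped univalently onto $Y$. In particular $X^+$ misses $J'$, and $X^+\subset Y$ whenever $X\subset Y$.

The iterate $g^{ip}$ is a covering of $\ov Y\sm Y'$ by the annulus $\ov{Y^{k+ip}}\sm Y^{k+(i+1)p}$. The set $E\cap\ov Y\sm Y'$ contains both boundary curves, and it is connected, as one sees by sliding its points outward along rays. So its preimage in the covering annulus is connected too. Therefore $\Phi$ has a $K$-qc lift to this annulus that agrees with $h_g$ on that preimage, and in particular on the boundary. By \eqref{per} and (Q3), these lifts and $\Phi|\hat\C\sm Y'$ form a $K$-qc map $\phi:\hat\C\sm J'\to\hat\C\sm\tl J'$.

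An escaping point at which $\phi\ne h_g$ lies in a cell, or in the lift of a cell to one of the annuli. Call this set $X_1$. Then $\phi(X_1)=h_g(X_1)$. The set $X^+$ lifts univalently along with $X$, since the critical values of $g^{ip}|Y^{k+ip}$ lie in $J'$. So $h_g(X_1)$ lies in a disk missing $\tl J'$, and is surrounded there by a conformal copy of the annulus between $\tl Y'$ and $\partial\tl Y$. By Proposition \ref{mod}, $h_g(X_1)$ has bounded hyperbolic diameter. The Main Lemma is proved. \qed

\subsection{From one level to the next}
We return to $f$ and $\tl f$. For each $n$, the polynomials $P_{a_n}$ and $P_{\tl a_n}$ satisfy the hypotheses of the Rigidity Theorem. As in \S3.1, their B\"ottcher conjugacy extends to a homeomorphism of the plane. Composing it with $\psi_n$ and $\tl\psi_n^{-1}$, we get a homeomorphism $h_n:\C\to\C$ that conjugates $f^{p_n}$ to $\tl f^{p_n}$ near $J^n$. Note that $h_0=h$. Outside $J^n$,
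\[
h_n=\tl\Theta_n^{-1}\circ\Theta_n,\qquad\text{where}\quad
\Theta_n=B_{a_n}\circ\psi_n:\ \hat\C\sm J^n\to\hat\C\sm\ov\D .
\]
The map $\Theta_n$ is $K$-qc, and it conjugates $f^{p_n}$ to $w\mapsto w^2$ near $J^n$. Let $\rho_n$ be the hyperbolic metric of $\hat\C\sm\tl J^n$.

\begin{lem}\label{next}
$\rho_{n+1}(h_n(z),h_{n+1}(z))\le C$ for all $z\notin J^{n+1}$.
\end{lem}

\begin{proof}
Apply the Main Lemma to $P_{a_n}$ and $P_{\tl a_n}$. By (Q2), the map
\[
\omega=\tl\Theta_{n+1}\circ h_n\circ\Theta_{n+1}^{-1}
\]
is within bounded hyperbolic distance of a $K$-qc self-map $\omega'$ of $\hat\C\sm\ov\D$. So both extend to the circle, with the same boundary homeomorphism. As $\omega$ commutes with squaring near the circle, so does this orientation preserving homeomorphism. Hence it is the identity. By (Q2), $\omega'$ moves points a bounded distance, and so does $\omega$. Transfer this back by $\tl\Theta_{n+1}^{-1}$.
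\end{proof}

\begin{lem}\label{contr}
There is a $\kappa<1$, independent of $n$, such that the densities satisfy $\rho_{n+1}\le\kappa\rho_n$ at all points of $\C\sm\tl J^n$ sufficiently close to $\tl J^{n+1}$.
\end{lem}

\begin{proof}
We drop the tildes and write $U(t)=U^{n+1}(t)$. The continuum $J^n$ is invariant under $f^{p_{n+1}}$ and strictly contains $J^{n+1}$, so it is not contained in $\ov{U(1/2)}$. Hence the component $X\supset J^{n+1}$ of $J^n\cap\ov{U(1/2)}$ reaches $\partial U(1/2)$.

Let $X_i$ be the preimage of $X$ under $f^{ip_{n+1}}:U(2^{1-i})\to U(2)$. It is connected, since each of its components meets $J^{n+1}$. Now $J^n$ is a component of $f^{-ip_{n+1}}(J^n)$, because it is completely invariant under $R^nf$. Therefore $X_i\subset J^n$.

It follows that $\Theta_{n+1}(J^n\sm J^{n+1})$ contains all the roots of order $2^i$, $i\ge0$, of a point of modulus $e^{1/2}$. Every point near the unit circle is within a universal hyperbolic distance of one of these roots. By (Q2), every point near $J^{n+1}$ is within bounded $\rho_{n+1}$-distance of $J^n$. The claim now follows from the Schwarz Lemma, on comparing the hyperbolic metrics of a disk and a once punctured disk.
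\end{proof}

\begin{proof}[Proof of Theorem II]
We show by induction that $h=h_n$ on $J^n$ and that
\[
d_n=\limsup_{z\to J^n,\ z\notin J^n}\rho_n(h(z),h_n(z))
\]
is finite. For $n=0$ this is trivial, and $d_0=0$.

Assume it for $n$. Then $h(J^{n+1})=h_n(J^{n+1})=\tl J^{n+1}$. Let $z\notin J^{n+1}$ tend to $J^{n+1}$. If $z\in J^n$, then $h(z)=h_n(z)$. Otherwise, join $h(z)$ to $h_n(z)$ by a $\rho_n$-geodesic, of length at most $d_n+o(1)$. Its Euclidean diameter tends to $0$, so Lemma \ref{contr} applies along it. In both cases
\[
\rho_{n+1}(h(z),h_n(z))\le\kappa d_n+o(1).
\]
Together with Lemma \ref{next}, this gives
\[
d_{n+1}\le\kappa d_n+C .
\]
In particular $|h-h_{n+1}|\to0$ at $J^{n+1}$, so $h=h_{n+1}$ on this nowhere dense set. The induction is complete, and $d_n\le C/(1-\kappa)$ for all $n$.

By (Q2), the map $\tl\Theta_n\circ h\circ\Theta_n^{-1}$ moves points near the circle a bounded hyperbolic distance. So it changes $\log|w|$ by a bounded factor. This proves both inclusions of Theorem II, with a bounded $C_0$, for $t$ smaller than some $t(n)>0$. They pass from $t$ to $2t$ as long as $2C_0t\le1$, because $h$ is a conjugacy and $f^{p_n}(U^n(t))=U^n(2t)$, and likewise for $\tl f$.
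\end{proof}

The proof of the Rigidity Theorem is complete.

\section{Appendix: Quasi-conformal maps}

The following facts are standard. See \cite{AIM} for the general theory, \cite{Sl} for (Q4), and \cite{DH,R} for (Q5).

\begin{enumerate}
\item[(Q1)] A $K$-qc homeomorphism of $\C$ is quasi-symmetric, with control depending only on $K$.
\item[(Q2)] A $K$-qc map between simply connected hyperbolic domains takes points at distance at most $r$ to points at distance at most $C(K,r)$. A $K$-qc self-map of $\D$ extends to a homeomorphism of the circle. If this extension is the identity, the map moves each point a hyperbolic distance at most $C(K)$.
\item[(Q3)] A homeomorphism that is $K$-qc off a locally finite union of arcs, each analytic away from its endpoints, is $K$-qc.
\item[(Q4)] A holomorphic motion of a subset of $\C$ over a simply connected hyperbolic domain extends to a holomorphic motion of $\C$. At a parameter at hyperbolic distance $d$ from the base point, the extension is $e^d$-qc.
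\item[(Q5)] If $H_\la$ is a holomorphic motion of $\C$ by $K$-qc maps and $v$ is holomorphic, then $\la\mapsto H_\la^{-1}(v(\la))$ is $K$-quasiregular.
\item[(Q6)] Let $\Xi:\Delta\to Y$ be a proper $K$-quasiregular map of degree $d$ between Jordan disks. Let $\Delta'\subset\Delta$ and $T\Subset Y$ be Jordan disks with $\Xi(\Delta')\subset T$. Then $\md(\Delta\sm\ov{\Delta'})\ge\md(Y\sm\ov T)/Kd$. (Pull back the extremal metric of $Y\sm\ov T$.)
\end{enumerate}

\begin{lem}\label{sob}
Let $h$ be an orientation preserving homeomorphism of $\C$. Suppose that \eqref{la} and its vertical analogue hold for all closed squares with sides parallel to the axes. Then $h$ is qc.
\end{lem}

\begin{proof}
Let $h_\delta(z)$ be the mean of $h$ over the square $Q_z=z+[0,\delta]^2$. The hypothesis gives
\[
|Dh_\delta(z)|^2\le C\delta^{-2}|h(Q_z)| .
\]
By Fubini's theorem, $\int_B|Dh_\delta|^2\le C|h(B_\delta)|$ for any disk $B$, where $B_\delta$ is its $2\delta$-neighborhood. Letting $\delta\to0$, we get $h\in W^{1,2}_{\rm loc}$ and $\int_B|Dh|^2\le C|h(\ov B)|$. A planar Sobolev homeomorphism is differentiable almost everywhere. Shrinking $B$ to a typical point, we find that $|Dh|^2\le C\operatorname{Jac}h$ almost everywhere.
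\end{proof}

\end{document}
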